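\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Effective JSJ decompositions without elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kharlampovich and Myasnikov
that cyclic [abelian] JSJ decompositions and Grushko decompositions of
finitely generated fully residually free groups can be computed, also
modulo finitely many finitely generated subgroups. One folding turns an
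acylindrical action on a tree into a solution of a bounded system of
word equations. Another solution with the same letter counts modulo $2$
yields an injective endomorphism, and hence another splitting. As a
result only finitely many tracks have to be examined. The fact about
word equations that we need is proved in full.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Computing JSJ decompositions: the background}

The cyclic [abelian] splittings of a freely indecomposable group are
organized by its JSJ decomposition. For finitely presented groups this
was discovered by Rips and Sela \cite{RS97}; a general account is
given by Guirardel and Levitt \cite{GL}. The existence proofs are not
effective. It is easy to enumerate splittings, and the difficulty is to
recognize that none has been missed. Kharlampovich and Myasnikov
\cite{KM} overcame it for the class $\F$ of finitely generated fully
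residually free groups (limit groups). They analysed the infinite
branches of an elimination process in the style of Makanin and
Razborov.

\subsection*{Three later approaches}

Dahmani and Groves \cite{DG} recovered this result within the class of
toral relatively hyperbolic groups. They combine an algorithm for
equations with rational constraints over such groups with the
Bestvina--Paulin--Rips theory of actions on $\mathbb R$-trees. Free
splittings are treated by a separate argument \cite{DGfree}.

Touikan \cite{Tou} adapted the Rips machine and the elimination process
to tracks in a $2$-complex. For a group with solvable word problem and
no $2$-torsion, he lists the geometric $k$-acylindrical one-edge
splittings up to automorphism. JSJ decompositions are computed from
this in \cite{DT}.

Barrett \cite{Bar} avoids Makanin's algorithm for hyperbolic groups by
detecting topological features of the boundary.

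Touikan's work is the closest to ours. Our Theorem~\ref{th:tracks} is a
less general statement of the same kind, with a much shorter proof.

\subsection*{Main ideas: one folding and one parity condition}

Let $G=\pi_1X$ act acylindrically on a tree, where $X$ is a finite
complex made of triangles. Each triangle maps to a tripod. Glue its
sides along the legs of the tripod, stopping at distance $2$ from the
centre. Because of acylindricity, $G$ acts freely on the folded
$1$-skeleton of the universal cover. The quotient is a graph of bounded
complexity, and the edges of $X$ become paths in it that solve a bounded
system of word equations.

Replace these paths by a short solution. This twists the action by an
endomorphism of $G$, and we need the endomorphism to be injective. That
looks like an infinite set of conditions. However, $G$ is residually a
finite $2$-group, so it suffices to preserve the parity of the number of
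occurrences of each letter. This is why we need no limiting action and
no division into linear, quadratic and periodic cases. The same argument
covers free, cyclic and abelian splittings. It also keeps a chosen
element hyperbolic, so we can decide universal ellipticity. A JSJ
decomposition can then be recognized when it turns up in an enumeration.

Several ingredients have earlier sources. Triangles that cancel outside
a bounded centre are used by Rips and Sela \cite{RS95} to pass to
equations in free groups, and a similar analysis of triangles underlies
Delzant's proof of acylindrical accessibility \cite{Del}. The
injectivity criterion is classical (compare \cite{Sta}). The bound for
word equations, Theorem~\ref{th:words}, is not new: it follows from the
extension of Makanin's theorem \cite{Mak} by Diekert, Guti\'errez and
Hagenah \cite{DGH}. We prove it so that no part of the difficulty is
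left inside a citation. The proof uses Bulitko's lemma \cite{Bul},
Plandowski's idea of factorizing a solution at every scale \cite{Pla},
and a form of the free intervals of \cite{DGH}. It is short because we
ask for no complexity estimate and can finish with Dickson's lemma.
What we believe to be new is this ending, the use of parity to preserve
a splitting, and the resulting proof as a whole.

\subsection*{Main results and plan of the paper}

Groups from $\F$ are given by finite presentations, and subgroups by
finite generating sets. We prove the main theorem of \cite{KM}.

\begin{maintheorem}\label{th:main}
Given a freely indecomposable group $G\in\F$, one can effectively
present $G$ as the fundamental group of a graph of groups which is a
cyclic {\rm[}abelian{\rm]} JSJ decomposition of $G$.
\end{maintheorem}

It is the case $\K=\emptyset$ of the relative statement, which is also
due to \cite{KM}.

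\medskip
\textsc{Theorem \ref{th:jsj}.} \emph{Given $G\in\F$ and a finite family
$\K$ of finitely generated subgroups, one can effectively construct a
cyclic {\rm[}abelian{\rm]} JSJ decomposition of $G$ modulo $\K$, with
its QH vertices and their surfaces identified.}

\medskip
Both rest on the following result.

\medskip
\textsc{Theorem \ref{th:ue}.} \emph{For each of the classes of trivial,
cyclic and abelian edge groups, it is decidable whether a given finitely
generated subgroup of $G\in\F$ is universally elliptic modulo $\K$.}

\medskip
Sections \ref{se:prelim}--\ref{se:alg} contain definitions and short
lemmas. The work is done in Section~\ref{se:words} (word equations) and
Section~\ref{se:fold} (folding). Free decompositions are computed in
Section~\ref{se:free} and JSJ decompositions in Section~\ref{se:jsj}.

Apart from textbook material and the basic properties of $\F$, we
import two results. One is the non-effective existence theory of JSJ
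decompositions (Section~\ref{se:jsjdef}), on which \cite{KM} also
relies. The other is an algorithm that finds the non-cyclic maximal
abelian subgroups (Theorem~\ref{th:par}). Neither of them detects
splittings, and no result of \cite{KM} is used.

\section{Preliminaries}\label{se:prelim}

\subsection{Fully residually free groups}

The class $\F$ is closed under taking finitely generated subgroups. A
group $G\in\F$ is torsion-free and CSA: every non-trivial element lies
in a unique maximal abelian subgroup, and this subgroup is malnormal.
The group $G$ is finitely presented and its abelian subgroups are
finitely generated \cite{KM98,Sel}. It is hyperbolic relative to its
non-cyclic maximal abelian subgroups \cite{Ali,Dah03}. Since free groups
are residually finite $2$-groups, so is $G$. In particular its word
problem is solvable, uniformly in the presentation.

\begin{lemma}\label{le:mod2}
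Let $G$ be finitely generated and residually a finite $2$-group. An
endomorphism $\psi$ of $G$ that induces the identity on $H_1(G;\Z/2)$ is
injective.
\end{lemma}

\begin{proof}
Put $G_0=G$, and let $G_{i+1}$ be generated by the squares of elements
of $G_i$. These subgroups are $\psi$-invariant and have trivial
intersection. For $i\geq1$ the group $G/G_i$ is a finite $2$-group with
Frattini quotient $G/G_1=H_1(G;\Z/2)$. Hence $\psi$ induces a
surjection, and so a bijection, of $G/G_i$. Thus $\ker\psi\leq G_i$ for
all $i$.
\end{proof}

\subsection{Pairings and blocks}\label{se:blocks}

The following construction will be used twice. Let $I$ be a finite
disjoint union of intervals of integer length. A \emph{pairing} is a
translation between two subintervals of positive length with integer
endpoints. Fix finitely many pairings, and \emph{mark} the endpoints of
the intervals of $I$ and of the paired subintervals. Two points are
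\emph{equivalent} if a chain of pairings and their inverses takes one to
the other. The points equivalent to marked points are the \emph{cut
points}. They divide $I$ into \emph{blocks}. A pairing carries each
block in its domain onto a block, so blocks also fall into equivalence
classes.

\begin{lemma}\label{le:blocks}
If there are at most $d$ marked points, then there are at most $d$
classes of cut points and at most $d$ classes of blocks.
\end{lemma}

\begin{proof}
The first assertion is clear. Given a block, take a shortest chain from
its left endpoint to a marked point. Each step of the chain is applied
to an unmarked point, which is interior to the domain of that step. So
the block travels along the chain, and it is equivalent to the block
that starts at the marked point.
\end{proof}

In both applications each interval comes with a reversed copy, and the
mirror image of a pairing is a pairing. Reversal then induces an
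involution $b\mapsto\bar b$ on the classes of blocks.

\section{Splittings}\label{se:split}

\subsection{Elliptic subgroups and acylindricity}

Let $G\in\F$ and let $\K$ be a finite family of finitely generated
subgroups, which we may assume non-trivial. Let $\A$ be the class of
trivial, of cyclic (possibly trivial), or of abelian subgroups of $G$.
Groups act on simplicial trees without inversions.

\begin{definition}
An \emph{$\A$-tree modulo $\K$} is a $G$-tree with edge stabilizers in
$\A$, in which the members of $\K$ and all non-cyclic abelian subgroups
are elliptic. An element or subgroup is \emph{universally elliptic} if
it is elliptic in all these trees.
\end{definition}

Thus, as in \cite{KM}, we work with normal splittings. The condition on
abelian subgroups is automatic when edge stabilizers are trivial. We
write $\HH$ for a finite family consisting of $\K$ and some non-cyclic
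abelian subgroups, chosen so that every non-cyclic abelian subgroup is
conjugate into one of the latter.

\begin{lemma}\label{le:acyl}
In an $\A$-tree modulo $\K$ with one orbit of edges, the fixed subtree
of any $g\neq1$ has diameter at most $2$.
\end{lemma}

\begin{proof}
Suppose $g$ fixes an edge $e$, and let $M$ be the maximal abelian
subgroup containing $g$. Then $G_e\leq M$. The group $M$ fixes a vertex
$v$: by definition if it is not cyclic, and because it contains the
elliptic element $g$ if it is. If $g$ also fixes $ae$, then
$a^{-1}ga\in G_e\leq M$, so $a\in M$. Hence all edges fixed by $g$ are
at the same distance from $v$. They form a subtree containing $v$, so
they are all incident to $v$.
\end{proof}

\subsection{JSJ decompositions}\label{se:jsjdef}

Here $\A$ is the class of cyclic [abelian] subgroups. We say that $G$ is
\emph{freely indecomposable modulo $\K$} if it has no proper free
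product decomposition in which each member of $\K$ is conjugate into a
factor. We use the definition of \cite{GL}; for the normalizations
preferred in \cite{RS97,KM}, see Remark~\ref{re:normal}.

\begin{definition}
An $\A$-tree modulo $\K$, or its quotient graph of groups, is a
\emph{JSJ decomposition modulo $\K$} if its edge stabilizers are
universally elliptic, and its vertex stabilizers are elliptic in every
$\A$-tree modulo $\K$ with universally elliptic edge stabilizers.
\end{definition}

If $G$ is freely decomposable modulo $\K$, then, following \cite{KM},
one first decomposes it into indecomposable free factors. One then takes
a JSJ decomposition of each factor modulo the conjugates of members of
$\K$ that it contains. Abelian factors are left unsplit.

\begin{definition}\label{de:standard}
A splitting of $G$ with non-trivial edge groups in $\A$, and with some
vertices designated as \emph{QH}, is \emph{standard} if the following
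hold.
\begin{enumerate}
\item[(a)] Each QH vertex group is identified with $\pi_1\Sigma$, where
$\Sigma$ is a compact hyperbolic surface other than a pair of pants.
Its incident edge groups lie in boundary subgroups, that is, in
conjugates of the fundamental groups of the boundary components.
\item[(b)] Each member of $\HH$ is conjugate into a non-QH vertex group
or into a boundary subgroup.
\item[(c)] The edge groups, the boundary subgroups and the non-QH vertex
groups are universally elliptic.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorems 2.20, 6.5 and 9.5]{GL}}]\label{th:exist}
A non-abelian group $G\in\F$ which is freely indecomposable modulo $\K$
has a cyclic {\rm[}abelian{\rm]} JSJ decomposition modulo $\K$ that is
standard.
\end{theorem}

In the language of \cite{GL}, this is the JSJ decomposition relative to
$\HH$. Its non-abelian flexible vertices are QH with trivial fibre. All
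their boundary components are used: each boundary subgroup contains,
with finite index, an edge group or a conjugate of a member of $\HH$,
and so it is universally elliptic. The abelian vertex groups are
universally elliptic too, being non-cyclic or finite extensions of edge
groups. All vertex groups are finitely generated, hence finitely
presented.

\begin{lemma}\label{le:standard}
Every standard splitting is a JSJ decomposition modulo $\K$.
\end{lemma}

\begin{proof}
Let $T$ be an $\A$-tree modulo $\K$ with universally elliptic edge
stabilizers. By (c) we need only show that a QH vertex group
$\pi_1\Sigma$ is elliptic in $T$. Suppose not. We use two standard facts
about surfaces \cite[Section 5.1]{GL}.

First, a minimal non-trivial action of $\pi_1\Sigma$ on a tree, with
cyclic edge stabilizers and elliptic boundary subgroups, is dual to a
family of disjoint simple closed geodesics in the interior of $\Sigma$.
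So some such geodesic $\gamma$ has a non-trivial power fixing an edge of
$T$, and $\gamma$ is universally elliptic.

Second, every simple closed geodesic in the interior of $\Sigma$ is
crossed by another one. Split $\pi_1\Sigma$ along a geodesic crossing
$\gamma$. By (a) and (b) this refines the given splitting to an
$\A$-tree modulo $\K$, in which $\gamma$ is hyperbolic. This is a
contradiction.
\end{proof}

\subsection{Tracks}\label{se:tracks}

Fix $h\in G$ and write $\HH=\{H_1,\dots,H_p\}$. Take a presentation
complex of $G$ with vertex $v_0$, in which $h$ is represented by an edge
$e_h$. For each $i$ add a vertex $v_i$ and an edge joining it to $v_0$.
For each generator of $H_i$ add a loop at $v_i$, and a $2$-cell equating
the loop with that generator. Call these loops \emph{peripheral}.
Finally, triangulate every $2$-cell by coning off its boundary. We
obtain a finite complex $X$ made of triangles, with $\pi_1X=G$. Let
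$\wt X$ be its universal cover.

A \emph{track} \cite{Dun} is a connected graph $t\subset X$ that avoids
the vertices, meets the edges in finitely many points, and meets each
triangle in disjoint arcs joining distinct sides. Its \emph{weight} is
the number of its points on edges. Up to isotopy there are finitely many
tracks of a given weight, and they can be listed.

Each lift of $t$ separates $\wt X$ into two pieces. So the lifts are the
edges of a $G$-tree $T_t$, whose vertices are the complementary regions.
The stabilizer of a lift is, up to conjugacy, the image $C_t$ of
$\pi_1t$ in $G$, and generators of $C_t$ can be read off. If $G$ inverts
an edge of $T_t$, we regard $T_t$ as subdivided. If $t$ misses the
peripheral loops and $C_t\in\A$, then $T_t$ is an $\A$-tree modulo $\K$.

\section{Algorithms for abelian subgroups}\label{se:alg}

\begin{lemma}\label{le:lattice}
Given commuting elements $a_1,\dots,a_m$ of $G\in\F$, one can compute
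the lattice $L\leq\Z^m$ of relations between them. Hence one can decide
whether a finitely generated subgroup of $G$ belongs to $\A$, and
whether an element belongs to a given abelian subgroup.
\end{lemma}

\begin{proof}
Under a homomorphism $\phi$ from $G$ to the free group of rank $2$, the
$a_i$ map into a cyclic group. The lattice $L_\phi$ of relations between
their images is therefore computable, and it is a direct summand of
$\Z^m$. Since $G$ is residually free, $L=\bigcap L_\phi$. A descending
chain of direct summands stabilizes, so finitely many $\phi$ suffice.
Enumerate the $\phi$, and stop when a basis of the current intersection
consists of relations in $G$. The last two assertions follow, since
commutation can be tested by the word problem.
\end{proof}

\begin{theorem}[\cite{Dah08}; see also \cite{DGui}]\label{th:par}
Given a finite presentation of a group that is hyperbolic relative to
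finitely generated abelian subgroups, one can find generators for a
finite family of abelian subgroups relative to which it is hyperbolic.
\end{theorem}

For $G\in\F$, every non-cyclic abelian subgroup is conjugate into a
member of this family. Discarding the cyclic members by
Lemma~\ref{le:lattice}, we can therefore compute $\HH$ from $G$ and
$\K$.

\section{Word equations: short solutions}\label{se:words}

\subsection{Profiles}

Let $A$ be a finite alphabet with a fixed-point-free involution
$a\mapsto\bar a$, extended to words by
$\overline{uv}=\bar v\bar u$. A word is \emph{reduced} if it has no
factor $a\bar a$. All equalities between words in this section are
graphical.

The \emph{profile} of a word records its first and last letters (or that
it is empty), the set of its two-letter factors, and the parity of the
number of occurrences of each letter. The profiles of $u$ and $v$
determine those of $uv$ and $\bar u$. The profile determines whether a
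word is reduced, and no other word has the profile of a single letter.
If $q$ is the number of profiles, then each is realized by a word of
length less than $q$, because we can delete the part between two
prefixes with equal profiles.

\begin{theorem}\label{th:words}
There is a computable function $N$ with the following property. Let $W$
be a set of at most $n$ reduced words over an alphabet of at most $n$
letters. Then one can assign to each $w\in W$ a word $w'$ with the same
profile and of length at most $N(n)$, so that for $x,y,z\in W$
\[
x=yz\ \Longrightarrow\ x'=y'z',\qquad\qquad
y=\bar x\ \Longrightarrow\ y'=\overline{x'}.
\]
\end{theorem}

Add to $W$ the empty word and the words $\bar w$. Call the relations
$x=yz$ that hold in $W$ the \emph{equations}; there are at most $|W|^2$
of them. A \emph{solution} is an assignment as in the theorem, without
the bound on length. The identity is a solution. Fix a solution of least
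total length. From now on $x,y,z$ denote its words, regarded as disjoint
intervals indexed by $W$. We must bound their lengths.

\subsection{Bounding the periodicity}

\begin{lemma}[Bulitko's lemma]\label{le:period}
There is a number $E$, computable from $n$, such that no word of the
minimal solution contains the $E$-th power of a non-empty word.
\end{lemma}

\begin{proof}
Let $P$ be a cyclically reduced word that is not a proper power. A
\emph{run} $\rho$ is an occurrence of $Q^k$, with $Q\in\{P,\bar P\}$ and
$k=k(\rho)\geq3$, that is neither preceded nor followed by $Q$. It
suffices to bound $k(\rho)$ independently of $P$.

The cyclic shifts of $P$ are distinct, and none of them is a cyclic
shift of $\bar P$, since $P$ is not conjugate to its inverse in the free
group. Hence distinct runs overlap in fewer than $|P|$ letters. The
\emph{core} of a run is obtained by omitting its first and last copies
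of $Q$; it is disjoint from all other runs. Deleting an even number of
copies of $Q$ from a core, so that the exponent of the run remains at
least $3$, does not change the profile of the word.

Consider an equation $x=yz$. Each run of $y$ or $z$ extends to a unique
run of $x$, and its core lies in the core of that run. Deleting copies
of $Q$ from a core gives the same word wherever in the core it is done.
So we obtain another solution by lowering the exponents $k(\rho)$ to
values $\kappa(\rho)\geq3$ of the same parity, provided that mirror runs
get equal values and that, for each equation and each run $\rho$ of $x$,
\begin{equation}\label{eq:linear}
\kappa(\rho)-\sum\kappa(\rho')=k(\rho)-\sum k(\rho').
\end{equation}
The sums are over the runs $\rho'$ of $y$ and $z$ that extend to $\rho$.

If $\rho$ lies within $y$ or within $z$, then \eqref{eq:linear} just
says $\kappa(\rho)=\kappa(\rho')$. Use these equalities, and those for
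mirror runs, to merge unknowns. Otherwise $\rho$ straddles the junction
of $y$ and $z$. At most two runs do so, since among three such runs two
would overlap in at least $|P|$ letters. For a straddling run the sums
have at most two terms. The right side of \eqref{eq:linear} lies between
$0$ and $5$, because at most one copy of $Q$ is cut by the junction, and
at most two copies on each side fail to form a run.

After merging, at most $2|W|^2$ linear equations remain, each with at
most three terms on the left and a constant between $0$ and $5$ on the
right. By minimality of our solution, an unknown not occurring in them
has value at most $4$. The values of the other unknowns form a
coordinatewise minimal solution of the linear system, among integers
$\geq3$ of prescribed parities. There are finitely many such systems for
given $n$. Each has finitely many minimal solutions by Dickson's lemma,
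and these can be listed because Presburger arithmetic is decidable.
\end{proof}

\subsection{Comparing two scales: proof of Theorem \ref{th:words}}

Fix an integer $r\geq1$, the \emph{scale}. For each equation $x=yz$
write
\[
y=\alpha\,y_r,\qquad z=z_r\,\beta,\qquad x=\alpha\,x_r\,\beta,
\]
where $|y_r|=\min(r,|y|)$ and $|z_r|=\min(r,|z|)$. Thus $x_r=y_rz_r$.
Call these occurrences of $x_r,y_r,z_r$ the \emph{windows}. Pair the two
occurrences of $\alpha$ if $\alpha$ is non-empty, and likewise for
$\beta$. Apply Section~\ref{se:blocks}. The number of marked points is
at most $d=2|W|+4|W|^2$, whatever $r$ is. Equivalent blocks carry the
same reduced word, so $b\neq\bar b$ for each class $b$. Every window is
a union of blocks. We have the following substitution rule.

\begin{itemize}
\item[$(*)$] Replace the word carried by each class of blocks by a word
with the same profile, respecting the involution. If all the equalities
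$x_r=y_rz_r$ still hold, the result is a solution.
\end{itemize}
Indeed, the two occurrences of $\alpha$ consist of the same sequence of
classes, and so do the two occurrences of $\beta$.

\medskip
\textbf{Claim 1.} \emph{Every block has length at most $2r+q$.}

A class that occurs in a window has length at most $2r$. Any other class
can be changed freely in $(*)$, together with its mirror image. By
minimality its length is less than $q$.

\medskip
\textbf{Claim 2.} \emph{Every window consists of at most $dE$ blocks.}

The \emph{context} of a point is the pair formed by the $r$ letters
before it and the $r$ letters after it, with fewer letters if the word
ends sooner. The pairings stop at distance $r$ from the junction, so
equivalent points have equal contexts. Take two equivalent points of the
same word, at distance $\delta>0$. Their context is not truncated, since
a truncated context determines the position of a point in its word. So
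the word has a factor of length $2r+\delta$ with period $\delta$. By
Lemma~\ref{le:period}, $\delta>2r/E$. A window has length at most $2r$,
so it contains at most $E$ cut points from each of the at most $d$
classes. This proves the claim.

\medskip
Number the classes of blocks at scale $r$. The \emph{type} $\theta_r$
records their profiles, their involution, and the sequence of classes in
each window. By Claim~2 the types range over a finite set whose size is
bounded computably in terms of $n$. Let $\ell_r\in\mathbb N^d$ list the
lengths of the classes, padded with zeros. By Claim~1 its coordinates
are at most $2r+q$.

There is a computable $N=N(n)$ such that any sequence
$(\theta_r,\ell_r)_{1\leq r\leq N}$ obeying these bounds has indices
$s<r$ with $\theta_s=\theta_r$ and $\ell_s\leq\ell_r$ coordinatewise.
Indeed, the finite sequences without such indices form a finitely
branching tree. By Dickson's lemma it has no infinite branch. So it is
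finite, and its height is found by listing it level by level.

Take such $s<r\leq N$. Replace the word of each class at scale $r$ by
the word of the class with the same number at scale $s$. As the types
agree, the equalities $x_r=y_rz_r$ turn into the true equalities
$x_s=y_sz_s$. By $(*)$ we get a solution. No block has become longer, so
by minimality $\ell_s=\ell_r$. Corresponding windows at the two scales
therefore have equal lengths. For any word $y$, the equation whose right
side is $y$ followed by the empty word gives
$\min(s,|y|)=\min(r,|y|)$. Hence $|y|\leq s<N$. \qed

\section{Folding: tracks of bounded weight}\label{se:fold}

Let $G$, $h$, $\HH$ and $X$ be as in Section~\ref{se:tracks}. In the
next theorem we use only that $G$ is torsion-free and residually a
finite $2$-group.

\begin{theorem}\label{th:tracks}
There is a number $B$, computable from $X$, with the following property.
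Let $G$ act on a tree $T$ so that $h$ is hyperbolic, the members of
$\HH$ are elliptic, and segments of length $4$ have trivial pointwise
stabilizers. Then there is a track $t$ of weight at most $B$, missing
the peripheral loops, such that $h$ is hyperbolic in $T_t$ and $C_t$
embeds in an edge stabilizer of $T$.
\end{theorem}

\begin{proof}
\emph{Step 1. Mapping to the tree.}
Choose an equivariant map $f$ from the vertices of $\wt X$ to those of
$T$. Send the base lift of $v_0$ to the axis of $h$, and the base lift
of $v_i$ to a vertex fixed by $H_i$. Extend $f$ to the edges by
geodesics. Call an edge \emph{null} if it maps to a point; the
peripheral loops are null. Give every other edge the length of its
image. The lifts of $e_h$ form lines, which map isometrically into $T$.

The boundary of a triangle maps onto a tripod, possibly degenerate, with
one leg for each corner. If the leg at a corner has length $\ell>2$,
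pair the initial segments of length $\ell-2$ of the two sides leaving
that corner. Apply Section~\ref{se:blocks} to the oriented non-null
edges of $X$, with these pairings and their mirror images. This
subdivides the $1$-skeleta of $X$ and $\wt X$ into blocks and null
edges.

\medskip
\emph{Step 2. Folding.}
Glue the paired segments in every triangle of $\wt X$. The $1$-skeleton
becomes a connected graph $\wt\Gamma$ with an action of $G$, and $f$
factors through an equivariant map $\wt\Gamma\to T$. We claim that $G$
acts freely on $\wt\Gamma$. Since $G$ is torsion-free, it is enough to
consider vertices of $\wt\Gamma$. These are classes of points of $\wt X$
under the gluing, and we may ignore classes consisting of one point.

A gluing at a corner involves only points at distance at least $2$ from
the far end of their edge. So a point at distance $1$ from an end $v$ of
its edge is glued only at corners at $v$, and only to points of the same
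kind. Its class determines $v$, and therefore has trivial stabilizer.
The vertices of $\wt X$ are glued only to themselves.

Any other point is the centre of a subsegment of length $4$ of its edge.
If the point is glued at a corner, this subsegment maps into the leg at
that corner. Hence the image of the subsegment in $T$ depends only on
the class of the point. If $g$ stabilizes the class, then $g^2$ fixes
this image pointwise. So $g^2=1$ and $g=1$, which proves the claim.

Thus $\wt\Gamma\to\Gamma=\wt\Gamma/G$ is a regular covering. Let
$\lambda:\pi_1\Gamma\to G$ be its monodromy. The oriented edges of
$\Gamma$ are the classes of blocks and the oriented null edges. They
form an alphabet $A$ with involution. By Lemma~\ref{le:blocks}, $|A|$ is
bounded computably in terms of $X$ alone.

\medskip
\emph{Step 3. Shortening.}
Each oriented edge $e$ of $X$ maps to a path in $\Gamma$, that is, to a
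word $\sigma(e)$ over $A$. If $e$ is null, this is one letter.
Otherwise its lifts map to geodesics in $T$, so $\sigma(e)$ is reduced.
For a triangle with boundary $e_1e_2e_3$ we have
\begin{equation}\label{eq:triangle}
\sigma(e_i)=\alpha_i\,c_i\,\bar\alpha_{i+1}\qquad(i\bmod 3).
\end{equation}
Here $\alpha_i$ is the glued segment at the $i$-th corner, possibly
empty. The word $c_i$ has at most four letters, and its image in $T$ has
length at most $4$. The loop $c_1c_2c_3$ lifts to a closed path in
$\wt\Gamma$.

Let $W$ consist of the words $\sigma(e)$, $\alpha_i$, $\bar\alpha_i$ and
$\alpha_ic_i$, together with all reduced words of at most four letters.
Both $|A|$ and $|W|$ are at most some $n$ computable from $X$. Apply
Theorem~\ref{th:words}. It fixes the letters, hence all reduced words of
at most four letters, and in particular the $c_i$. We obtain words
$\sigma'(e)$ of at most $N(n)$ letters that satisfy
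\eqref{eq:triangle} with new words $\alpha_i'$ and the same $c_i$.

We now use the profiles. The words $\sigma'(e)$ and $\sigma(e)$ have the
same first letter, last letter and two-letter factors. So $\sigma'(e)$
is a path in $\Gamma$ with the same endpoints as $\sigma(e)$. A path in
a tree is geodesic if it is locally so. Hence, for non-null $e$, the
lifts of $\sigma'(e)$ map to geodesics in $T$, and the same holds for
all powers of $\sigma'(e_h)$. Null edges keep their letters.

By \eqref{eq:triangle}, $\sigma'$ sends the boundary of each triangle to
a loop freely homotopic to $c_1c_2c_3$, which is killed by $\lambda$. So
$\lambda\sigma'_*$ defines an endomorphism $\psi$ of $G$, whereas
$\lambda\sigma_*$ defines the identity. The paths $\sigma'(e)$ and
$\sigma(e)$ are equal as $1$-chains modulo $2$. Therefore $\psi$ induces
the identity on $H_1(G;\Z/2)$, and \emph{$\psi$ is injective} by
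Lemma~\ref{le:mod2}.

\medskip
\emph{Step 4. The track.}
Lift $\sigma'$ and compose with $\wt\Gamma\to T$. This gives a
$\psi$-equivariant map $f'$ from the $1$-skeleton of $\wt X$ to $T$,
which sends the boundary of each triangle to a tripod. The midpoint of
an edge of $T$ has either no preimage on such a boundary, or two
preimages on different sides. Join these pairs by disjoint arcs,
equivariantly. The projection to $X$ is a disjoint union of tracks
missing the null edges. Let $t$ be one of them that meets $e_h$.

All points of a lift of $t$ on edges of $\wt X$ map to the same
midpoint. So $\psi$ embeds $C_t$ in an edge stabilizer of $T$. The
$h$-invariant line over $e_h$ maps injectively to $T$, so it crosses
each lift of $t$ at most once, and it crosses infinitely many lifts.
It therefore traces an axis for $h$ in $T_t$.

It remains to bound the weight, since one letter may have a long image
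in $T$. The two copies of $\alpha_i'$ in a triangle have the same image
in $T$. So an arc either joins corresponding points in these two copies,
or joins two points in the words $c_i$. Suppose that $t$ meets a letter
whose image has length greater than $4$. This letter occurs in no $c_i$.
Since $t$ is connected, all its points then lie on occurrences of that
letter or its inverse, at one and the same position. Otherwise $t$ meets
only letters whose images have length at most $4$. In both cases $t$ has
at most four points on each occurrence of a letter. We may take $B$ to
be $4N(n)$ times the number of edges of $X$.
\end{proof}

\begin{theorem}\label{th:ue}
For each of the classes of trivial, cyclic and abelian edge groups, it
is decidable whether a given finitely generated subgroup of $G\in\F$ is
universally elliptic modulo $\K$.
\end{theorem}

\begin{proof}
By Serre's lemma, $\langle a_1,\dots,a_m\rangle$ is elliptic in a tree
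if and only if all $a_i$ and $a_ia_j$ are. So it suffices to treat one
element $h$. Compute $\HH$, $X$ and $B$. We claim that $h$ fails to be
universally elliptic if and only if some track $t$ of weight at most $B$
misses the peripheral loops, has $C_t\in\A$, and makes $h$ hyperbolic in
$T_t$.

Such a track gives an $\A$-tree modulo $\K$ in which $h$ is hyperbolic.
Conversely, given such a tree, collapse all orbits of edges except that
of one edge on the axis of $h$. By Lemma~\ref{le:acyl},
Theorem~\ref{th:tracks} applies to the resulting tree and provides $t$.

There are finitely many tracks to test. Lemma~\ref{le:lattice} decides
whether $C_t\in\A$. If so, it also decides membership in $C_t$, and
hence whether two given points lie on the same lift of $t$. Let $d_k$ be
the number of lifts of $t$ crossed an odd number of times by the lift of
$e_h^k$ starting at the base vertex. This is the distance by which $h^k$
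moves the corresponding vertex of $T_t$, before any subdivision. The
element $h$ is hyperbolic if and only if $d_2>d_1$, and both numbers are
computable.
\end{proof}

\section{Computing free decompositions}\label{se:free}

\begin{theorem}\label{th:free}
Given $G\in\F$ and $\K$, one can effectively find a decomposition
$G=G_1*\dots*G_k$ and conjugate each member of $\K$ into a factor, so
that each $G_i$ is freely indecomposable modulo the subgroups placed in
it. In particular, one can compute a Grushko decomposition of $G$.
\end{theorem}

\begin{proof}
If $G$ is abelian there is nothing to do. Otherwise $G$ is freely
indecomposable modulo $\K$ if and only if $G$ itself is universally
elliptic for the class of trivial edge groups. Theorem~\ref{th:ue}
decides this.

If $G$ is decomposable, enumerate pairs of finitely presented groups
$G',G''$, isomorphisms $G'*G''\to G$, and conjugates of the members of
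$\K$ written in the generators of one factor. Use the word problem in
$G$ to test that both factors are non-trivial. This search succeeds. The
factors lie in $\F$ and have smaller rank by Grushko's theorem, so we
finish by induction.
\end{proof}

\section{Computing JSJ decompositions}\label{se:jsj}

\begin{theorem}\label{th:jsj}
Given $G\in\F$ and a finite family $\K$ of finitely generated subgroups,
one can effectively construct a cyclic {\rm[}abelian{\rm]} JSJ
decomposition of $G$ modulo $\K$, with its QH vertices and their
surfaces identified.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:free} we may assume that $G$ is non-abelian and
freely indecomposable modulo $\K$. Compute $\HH$. Enumerate all finite
collections of the following data:
\begin{enumerate}
\item a finite connected graph with finitely presented vertex groups,
infinite cyclic [non-trivial finitely generated free abelian] edge
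groups, and homomorphisms from the edge groups to the adjacent vertex
groups;
\item an isomorphism to $G$ from the group given by the usual
presentation of the fundamental group of these data;
\item a set of QH vertices, whose groups are given by standard
presentations of surface groups, together with conjugators and words
that witness conditions (a) and (b) of Definition~\ref{de:standard}.
\end{enumerate}
The correctness of such data amounts to finitely many equalities in
finitely presented groups, so the enumeration is effective.

For each collection, use Lemma~\ref{le:lattice} to test whether the edge
groups inject into $G$. If they do, the edge homomorphisms are
injective, and we have a splitting of $G$. Then test condition (c) by
Theorem~\ref{th:ue}. Stop at the first collection that passes both
tests.

By Theorem~\ref{th:exist} the algorithm stops. By
Lemma~\ref{le:standard} its output is a JSJ decomposition modulo $\K$.
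\end{proof}

Taking $\K=\emptyset$ proves Theorem~\ref{th:main}.

\begin{remark}\label{re:normal}
The output can be normalized as in \cite{RS97,KM}. Repeatedly collapse
an edge that is not a loop and whose group equals the group at one of
its ends. Lemma~\ref{le:lattice} recognizes such edges. The splitting
remains standard and becomes reduced. No loop has this property, since
its stable letter would be a hyperbolic element of an elliptic maximal
abelian subgroup.

Each abelian vertex group is now maximal abelian. Otherwise a larger
abelian subgroup would fix another vertex, and the vertex group would
fix an incident edge. The splitting is also unfolded: an unfolding would
split a vertex group over a subgroup of an edge group, which is
universally elliptic, contrary to the definition of a JSJ decomposition.
Finally, if one wants exactly one edge at each boundary component,
carrying the whole boundary subgroup, one inserts a cyclic vertex there.
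\end{remark}

\end{document}
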